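# Rank and length of sentences separating clubs from nonstationary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väänänen proved that if $\lambda=\lambda^{<\kappa}$ is regular, then no sentence of $L_{\lambda^+\kappa}$ separates the club filter on $\lambda$ from the nonstationary ideal. We prove, with no assumption on cardinal arithmetic, that for $\kappa<\lambda$ the least quantifier rank of a separating $L_{\infty\kappa}$-sentence is exactly $\lambda$. For successor $\lambda=\lambda^{<\lambda}$, we strengthen their theorem from $L_{\lambda^+\lambda}$ to $L_{\mathfrak b_\lambda\lambda}$, and show that $\mathfrak b_\lambda$ cannot be replaced by $\mathfrak d_\lambda$. The model used for this also answers a question of Brendle, Brooke-Taylor, Friedman and Montoya on the higher Cichoń diagram.

## 1. Introduction

Throughout, $\lambda$ is regular and uncountable. Let $K^0_\lambda$ be the class of structures $\langle\lambda,<,A\rangle$ with $A$ nonstationary, and let $K^1_\lambda$ be the class of those in which $A$ contains a club. A sentence *separates* if it is true throughout one class and false throughout the other. A sentence defining stationarity separates.

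The bounding and dominating numbers of $(\lambda^\lambda,\le^*)$ are $\mathfrak b_\lambda$ and $\mathfrak d_\lambda$. The space $2^\lambda$ has basic open sets $[s]=\{x:s\subseteq x\}$ for $s\in2^{<\lambda}$. The ideal $\mathcal M_\lambda$ of *meagre* sets consists of the unions of $\lambda$ nowhere dense sets. Define
$$\operatorname{sep}(\lambda)=\min\{\theta\ge\lambda:\text{some sentence of }L_{\theta^+\lambda}\text{ separates}\}.$$
In computing quantifier rank, a block of quantifiers counts as one.

Each $\xi<\lambda$ is defined by the formula $o_\xi(x):=\forall y\,(y<x\leftrightarrow\bigvee_{\eta<\xi}o_\eta(y))$. The club filter has a base $\mathcal C$ of size $\mathfrak d_\lambda$, so stationarity is defined by
$$\bigwedge_{C\in\mathcal C}\ \bigvee_{\xi\in C}\exists x\,(o_\xi(x)\wedge A(x)).\tag{1}$$
This $L_{\infty\omega}$-sentence has rank $\lambda$ and shows that $\operatorname{sep}(\lambda)\le\mathfrak d_\lambda$.

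### Previous results

Shelah and Väänänen [SV] proved the following.

* **(SV1)** If $\lambda=\lambda^{<\kappa}$, then no sentence of $L_{\lambda^+\kappa}$ separates. In particular, $\lambda=\lambda^{<\lambda}$ implies $\operatorname{sep}(\lambda)\ge\lambda^+$.
* **(SV2)** If $\lambda=\mu^+$, $\mu=\mu^{<\mu}$, and a suitable forcing axiom holds (with $\aleph_1^L=\aleph_1$ if $\mu=\omega$), then a sentence of $L_{\lambda\lambda}$ defines stationarity.

To my knowledge these are still the best results for these languages. The topological counterpart of (SV1) is that the club filter lacks the Baire property [HS]. Other work concerns second-order definitions, where separation by a $\Delta^1_1$ set is consistent [MeSh, FWZ, Ho].

For the cardinal invariants, assume $\lambda=\lambda^{<\lambda}$. By [BBFM, Br],
$$\operatorname{add}(\mathcal M_\lambda)=\min\{\mathfrak b_\lambda,\operatorname{cov}(\mathcal M_\lambda)\},\qquad \operatorname{cof}(\mathcal M_\lambda)=\max\{\mathfrak d_\lambda,\operatorname{non}(\mathcal M_\lambda)\}.\tag{2}$$
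Shelah [Sh] obtained $\operatorname{cov}(\mathcal M_\lambda)<\mathfrak d_\lambda$ at a supercompact cardinal. For successor $\lambda$, Question 24 of [BBFM], following Matet and Shelah, asks whether $\mathfrak b_\lambda=\operatorname{non}(\mathcal M_\lambda)$ and $\mathfrak d_\lambda=\operatorname{cov}(\mathcal M_\lambda)$.

### New results

**Theorem A.** *Let $\kappa<\lambda$ be an infinite cardinal and let $\alpha<\lambda$. Some member of $K^0_\lambda$ and some member of $K^1_\lambda$ satisfy the same $L_{\infty\kappa}$-sentences of rank at most $\alpha$. Consequently:*

1. *The least rank of a separating $L_{\infty\kappa}$-sentence is $\lambda$.*
2. *No sentence of $L_{\lambda\kappa}$ separates.*
3. *If $\lambda$ is weakly inaccessible, no sentence of $L_{\lambda\lambda}$ separates.*

Compared with (SV1), this drops the arithmetic hypothesis and the bound on length, and bounds the rank instead. Without an arithmetic hypothesis, $L_{\lambda\kappa}$ cannot be replaced by $L_{\lambda^+\kappa}$ in item 2 (see Section 5).

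**Theorem B.** *Suppose $\lambda=\lambda^{<\lambda}$. Then $\operatorname{cov}(\mathcal M_\lambda)\le\operatorname{sep}(\lambda)$. If $\lambda$ is also a successor cardinal, then*
$$\operatorname{add}(\mathcal M_\lambda)=\mathfrak b_\lambda\le\operatorname{cov}(\mathcal M_\lambda)\le\operatorname{sep}(\lambda)\le\mathfrak d_\lambda=\operatorname{cof}(\mathcal M_\lambda),$$
*and so no sentence of $L_{\mathfrak b_\lambda\lambda}$ separates.*

This contains the main case $\kappa=\lambda$ of (SV1). The cardinal $\mathfrak b_\lambda$ is always at least $\lambda^+$ and can be arbitrarily large [CS]. For successor $\lambda$, the bound is exact whenever $\mathfrak b_\lambda=\mathfrak d_\lambda$.

**Theorem C.** *Suppose $\lambda=\lambda^{<\lambda}$ is not strongly inaccessible, $\theta$ is regular, and $\lambda<\theta\le\chi=\chi^\lambda$. There is a ${<}\lambda$-closed, $\lambda^+$-c.c. forcing extension in which a sentence of $L_{\theta^+\omega}$ defines stationarity and*
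$$\mathfrak b_\lambda=\lambda^+,\qquad \operatorname{non}(\mathcal M_\lambda)=\operatorname{cov}(\mathcal M_\lambda)=\operatorname{sep}(\lambda)=\theta,\qquad \mathfrak d_\lambda=2^\lambda=\chi.$$

Thus stationarity can have a definition much shorter than any base of the club filter. Taking $\lambda^+<\theta<\chi$ shows that both equalities in Question 24 of [BBFM] can fail, for example at $\omega_1$ under CH.

**Theorem D.** *If $\lambda=\mu^+$ with $\mu$ uncountable, then in some c.c.c. extension a sentence of $L_{\lambda\lambda}$ defines stationarity.*

So the conclusion of (SV2) is consistent at successors of singular cardinals too. By Theorem A, it is impossible at regular limit cardinals, and at $\mu^+$ it requires quantifier blocks of size $\mu$.

## 2. Proof of Theorem A

Increasing $\kappa$ if necessary, assume that $\kappa$ is regular or $\kappa^+=\lambda$. Hence, if some ordinal below $\lambda$ has cofinality at least $\kappa$, then $\kappa$ is regular.

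A *word* is a function $v$ from an ordinal $|v|$ to $\{0,1\}$. We identify it with the structure $\langle|v|,<,v^{-1}(1)\rangle$. Juxtaposition denotes concatenation, and $v^\gamma$ is $v$ repeated $\gamma$ times.

We use the Ehrenfeucht–Fraïssé game with clock $\alpha$. In each round, Spoiler lowers the clock and chooses a sequence of fewer than $\kappa$ points in one word. Duplicator answers in the other. She wins if the correspondence is a partial isomorphism when the clock reaches $0$. Write $v\equiv_\alpha v'$ if she has a winning strategy. By the usual induction on formulas, $v$ and $v'$ then agree on all $L_{\infty\kappa}$-sentences of rank at most $\alpha$.

### A universal word

Call $v$ *plain* if, for every $b\le|v|$ of uncountable cofinality, $v$ is constant on a club of $b$. The following facts are immediate.

* Intervals of plain words are plain.
* The restriction of a plain word to a closed set of positions with a maximum is plain.
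* A concatenation of nonempty plain words is plain if their first letters form a plain word.

An *embedding* of words is a strictly increasing, continuous, letter-preserving map that sends $0$ and all successor ordinals to successor ordinals.

**Lemma 2.1.** *For each $\tau<\lambda$ there is a plain word $z_\tau$, of successor length below $\lambda$, into which every plain word of successor length at most $\tau+1$ embeds.*

*Proof.* By padding with zeros, it suffices to embed words of length exactly $\tau+1$. Take $z_0=001$ and $z_{\tau+1}=z_\tau01$.

For limit $\tau$, let $u$ be the concatenation of the words $0z_{\tau'}$ for $\tau'<\tau$. Let $z_\tau$ be the concatenation of the four words $(iu)^{\operatorname{cf}\tau}j$, where $i,j<2$. It is plain and has successor length below $\lambda$.

Let $v$ be plain of length $\tau+1$. Choose a continuous increasing sequence $\langle\tau_\varepsilon:\varepsilon<\operatorname{cf}\tau\rangle$, cofinal in $\tau$, on which $v$ has a constant value $i$. (For countable cofinality, use the pigeonhole principle.) Put $j=v(\tau)$ and map $v$ into $(iu)^{\operatorname{cf}\tau}j$ as follows.

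By induction, embed $v\restriction[0,\tau_1]$ into copy number $0$ of $u$. For $\varepsilon\ge1$, embed $v\restriction(\tau_\varepsilon,\tau_{\varepsilon+1}]$ into copy number $\varepsilon$. For limit $\varepsilon$, send $\tau_\varepsilon$ to the letter $i$ preceding copy number $\varepsilon$. Send $\tau$ to the last letter. This map is an embedding. ∎

### Iterated substitution

Let $w=z_{\kappa\cdot\kappa}$, so that $\kappa\le|w|<\lambda$. For a letter $i$, let $h(i)$ be $w$ with its first letter replaced by $i$. Maps on letters are extended to words by concatenation. For $\beta<\lambda$ define
$$h_0(i)=i,\qquad h_{\beta+1}(i)=h_\beta(h(i)),\qquad h_\beta(i)=\bigcup_{\gamma<\beta}h_\gamma(i)\quad(\beta\text{ limit}).$$
The union makes sense because $h(i)$ begins with $i$. Induction gives:

* $h_\beta(i)=i\,t_\beta$, where $t_\beta$ is independent of $i$ and has length below $\lambda$.
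* $h_{\beta+\gamma}=h_\beta\circ h_\gamma$.
* $h_\beta$ preserves plainness.

For the last assertion it suffices that $h_\beta(i)$ be plain. At limit $\beta$, the ordinals $|h_\gamma(i)|$ for $\gamma<\beta$ form a club of $|h_\beta(i)|$, and the letter at each of them is $w(1)$.

Write $v\sim v'$ if $v,v'$ are nonempty plain words of length at most $\lambda$ with the same first letter, and their lengths are either both successors or both limits of cofinality at least $\kappa$. Since $|w|$ is a successor, $v\sim v'$ implies $h(v)\sim h(v')$.

Below, $2\alpha$ is the ordinal product, so $2(\beta+1)=2\beta+2$.

**Lemma 2.2.** *If $v\sim v'$ and $\alpha<\lambda$, then $h_{2\alpha}(v)\equiv_\alpha h_{2\alpha}(v')$.*

*Proof.* We use induction on $\alpha$. The case $\alpha=0$ is trivial. By symmetry, suppose Spoiler lowers the clock to $\beta<\alpha$ and plays in $h_{2\alpha}(v)$.

We will cut the two words into corresponding factors, each pair being either identical or $\equiv_\beta$-equivalent, so that all of Spoiler's points lie in identical factors. Duplicator then copies his move and wins by playing factor by factor.

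*Step 1: reduction.* Write $2\alpha=2\beta+2+\zeta$. We have $h_\zeta(v)=ut$ and $h_\zeta(v')=u't$ with $u\sim u'$. Here $t$ is empty if $v,v'$ have limit length, and $t=t_\zeta$ otherwise. The images of $t$ under $h_{2\beta+2}$ are identical factors. Put $x=h(u)$ and $y=h(u')$. It remains to factor $h_{2\beta+1}(x)$ and $h_{2\beta+1}(y)$. Note that $x\sim y$, and that $y$ agrees with $w$ on the interval $(0,|w|)$.

*Step 2: cutting $x$.* Call a position of $x$ *marked* if its block in $h_{2\beta+1}(x)$ contains one of Spoiler's points. Let $C_0$ be the closure of
$$\bigl(\{0\}\cup\{c,c+1:c\text{ marked}\}\bigr)\cap|x|.$$
It has size below $\kappa$ and has a maximum below $|x|$.

Whenever $c<c'$ are consecutive in $C_0$ and $c'$ is a limit of cofinality below $\kappa$, add a closed cofinal subset of $(c,c')$ of order type $\operatorname{cf}c'$ whose isolated points are successor ordinals. Enumerate the resulting closed set increasingly as $\langle c_\xi:\xi\le\tau\rangle$. For $\xi<\tau$, the ordinal $c_{\xi+1}$ is now either a successor or of cofinality at least $\kappa$.

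*Step 3: cutting $y$.* If $\xi<\tau$ and $\operatorname{cf}c_{\xi+1}\ge\kappa$, let $p_\xi=x(c_\xi)0^\kappa$. Recall that $\kappa$ is regular if this case occurs. For all other $\xi\le\tau$, let $p_\xi$ be the single letter $x(c_\xi)$.

The concatenation $p$ of the $p_\xi$ is plain and has successor length. Each gap of $C_0$ contributes length at most $\kappa$, so $|p|<\kappa\cdot\kappa$. Embed $p$ into $w$. Put $d_0=0$, and for $0<\xi\le\tau$ let $d_\xi$ be the image of the first position of $p_\xi$.

The sequence $\langle d_\xi\rangle$ is increasing and continuous, and $y(d_\xi)=x(c_\xi)$. Moreover, $d_{\xi+1}$ is a successor if $c_{\xi+1}$ is, and has cofinality $\kappa$ otherwise. Set $c_{\tau+1}=|x|$ and $d_{\tau+1}=|y|$. Then the words
$$x_\xi=x\restriction[c_\xi,c_{\xi+1}),\qquad y_\xi=y\restriction[d_\xi,d_{\xi+1})\qquad(\xi\le\tau)$$
factor $x$ and $y$, and $x_\xi\sim y_\xi$ for every $\xi$.

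*Step 4: comparing the factors.* If $x_\xi$ has no marked position, the induction hypothesis applied to $h(x_\xi)\sim h(y_\xi)$ gives $h_{2\beta+1}(x_\xi)\equiv_\beta h_{2\beta+1}(y_\xi)$.

Otherwise $x_\xi$ is a single letter $i$, and $y_\xi$ begins with $i$ and has successor length. Since $|w|\ge\kappa$, some position $e$ of $h(i)$ has none of Spoiler's points in its $h_{2\beta}$-block. Write $h(i)=a\,l\,b$, where $l$ is the letter at $e$. Then $h(y_\xi)=a\,y'\,b$, where $y'$ runs from position $e$ of the first $h$-block through position $e$ of the last one.

We have $l\sim y'$, so $h_{2\beta}(l)\equiv_\beta h_{2\beta}(y')$ by induction. Spoiler's points in this piece lie in the identical factors $h_{2\beta}(a)$ and $h_{2\beta}(b)$. This gives the required factorization. ∎

*Proof of Theorem A.* Apply Lemma 2.2 to $0^\lambda\sim01^\lambda$, and let $\ell=|h_{2\alpha}(0)|<\lambda$. Both images have length $\ell\cdot\lambda=\lambda$. On the club $\{\ell\cdot\xi:0<\xi<\lambda\}$, the first is constantly $0$ and the second constantly $1$. This proves the main assertion.

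Item 1 now follows from (1). By regularity, a sentence of $L_{\lambda\lambda}$ has fewer than $\lambda$ subformulas. Its rank is therefore below $\lambda$, and if $\lambda$ is a limit cardinal it lies in $L_{\lambda\kappa}$ for some $\kappa<\lambda$. This gives items 2 and 3. ∎

## 3. Proof of Theorem B

Assume $\lambda=\lambda^{<\lambda}$, put $T=2^{<\lambda}$, and identify subsets of $\lambda$ with elements of $2^\lambda$. The first lemma adapts the genericity arguments of [SV, HS].

**Lemma 3.1.** $\operatorname{cov}(\mathcal M_\lambda)\le\operatorname{sep}(\lambda)$.

*Proof.* Let $\lambda\le\theta<\operatorname{cov}(\mathcal M_\lambda)$ and $\varphi\in L_{\theta^+\lambda}$. Consider the sets that differ from an open set by a union of $\theta$ nowhere dense sets. They are closed under complements and unions of size $\theta$. A quantifier block ranges over only $\lambda$ tuples, so by induction on formulas $\{A:\langle\lambda,<,A\rangle\models\varphi\}$ is such a set. Hence there are $s\in T$ and dense open sets $D_i$ $(i<\theta)$ such that $\varphi$ has constant truth value on $[s]\cap\bigcap_iD_i$.

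For $l<2$, define $\Phi_l:T^\lambda\to[s]$ by concatenation:
$$\Phi_l(z)=s\ l\,z(0)\ l\,z(1)\cdots l\,z(\xi)\cdots.$$
The displayed letters $l$ occupy a club, so $\Phi_l(z)$ gives a member of $K^l_\lambda$. Each $\Phi_l^{-1}[D_i]$ is dense open in $T^\lambda\cong\lambda^\lambda$.

The space $\lambda^\lambda$ is homeomorphic to the comeagre set of elements of $2^\lambda$ with unboundedly many ones. It is therefore not covered by $\theta$ nowhere dense sets. So $[s]\cap\bigcap_iD_i$ meets both classes, and $\varphi$ does not separate. ∎

Now let $\lambda=\mu^+$ and enumerate $T=\{t_\beta:\beta<\lambda\}$. For each comeagre $X$, fix a decreasing sequence $\langle U^X_\alpha:\alpha<\lambda\rangle$ of dense open sets whose intersection is contained in $X$.

Call $q\in T$ *$(X,\alpha)$-good* if $[t_\beta q]\subseteq U^X_\alpha$ for all $\beta\le\alpha$. Such a string is obtained by extending successively for each $\beta\le\alpha$. Let $f_X(\alpha)$ be the index of one. Call $x\in2^\lambda$ *$X$-good* if it has an $(X,\alpha)$-good initial segment for every $\alpha$.

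Listing the candidates below a bound in order type $\mu$, as we do next, is familiar from work of Hyttinen and of Matet and Shelah on eventually different functions (see [BBFM, §3.1] for their results).

**Lemma 3.2.** *For each $g\in\lambda^\lambda$ there are $x_{g,i}\in2^\lambda$ $(i<\mu)$ such that, whenever $f_X\le^*g$, some $x_{g,i}$ is $X$-good.*

*Proof.* For each $\alpha$, list $\{t_\beta:\beta\le g(\alpha)\}$ as $\{q_{\alpha,i}:i<\mu\}$. We recursively define increasing ordinals $\alpha_\xi<\lambda$ for $\xi<\lambda$.

At stage $\xi$, let $p_{\xi,i}$ be the concatenation of the strings $q_{\alpha_\eta,i}0$ for $\eta<\xi$. Choose $\alpha_\xi\ge\xi$ above all earlier choices and above the indices of all strings
$$t_\beta\,p_{\xi,i}\qquad(\beta\le\xi,\ i<\mu).$$
There are at most $\mu$ such strings. Put $x_{g,i}=\bigcup_\xi p_{\xi,i}$.

Suppose $f_X\le^*g$. For all large $\xi$, there is $i(\xi)<\mu$ such that $q_{\alpha_\xi,i(\xi)}$ is $(X,\alpha_\xi)$-good. By the choice of $\alpha_\xi$, the string $p_{\xi+1,i(\xi)}$ is then $(X,\xi)$-good. Some $i$ equals $i(\xi)$ for unboundedly many $\xi$. Goodness for $\xi$ implies goodness for all smaller ordinals, so $x_{g,i}$ is $X$-good. ∎

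*Proof of Theorem B.* We use a second bound, as in Truss's argument for the classical meagre ideal [Tr]. For $x\in2^\lambda$ and $h\in\lambda^\lambda$, the set
$$Y(x,h)=\bigcap_{\gamma<\lambda}\ \bigcup_{\gamma\le\alpha<\lambda}\ \bigcup_{\beta\le\alpha}\bigl[t_\beta\,(x\restriction h(\alpha))\bigr]$$
is comeagre. If $x$ is $X$-good, let $k_{X,x}(\alpha)$ be the length of an $(X,\alpha)$-good initial segment of $x$. Then
$$k_{X,x}\le^*h\quad\Longrightarrow\quad Y(x,h)\subseteq X.\tag{3}$$

Suppose $\theta=\operatorname{add}(\mathcal M_\lambda)<\mathfrak b_\lambda$. The cardinal $\theta$ is regular and exceeds $\lambda$. There is a decreasing sequence $\langle X_\xi:\xi<\theta\rangle$ of comeagre sets whose intersection is not comeagre. Choose $g$ dominating every $f_{X_\xi}$. By Lemma 3.2, a single $x=x_{g,i}$ is $X_\xi$-good for cofinally many $\xi$. Choose $h$ dominating the corresponding functions $k_{X_\xi,x}$. By (3), $Y(x,h)\subseteq\bigcap_\xi X_\xi$, a contradiction. Hence $\mathfrak b_\lambda\le\operatorname{add}(\mathcal M_\lambda)$.

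Next, let $g,h$ range over a dominating family and let $i$ range over $\mu$. By Lemma 3.2 and (3), every comeagre set contains one of the sets $Y(x_{g,i},h)$. Hence $\operatorname{cof}(\mathcal M_\lambda)\le\mathfrak d_\lambda$.

Together with (1), (2) and Lemma 3.1, this gives the displayed relations in Theorem B. Finally, $\mathfrak b_\lambda$ is regular, so every sentence of $L_{\mathfrak b_\lambda\lambda}$ lies in $L_{\theta^+\lambda}$ for some $\theta$ with $\lambda\le\theta<\mathfrak b_\lambda$. ∎

## 4. Proof of Theorem C

We add $\chi$ Cohen functions and then code the nonstationary ideal $\theta$ times. The coding is Solovay's almost disjoint forcing [MaSo], and repeating it to handle new sets is an idea of Harrington [Ha]. The main work is to show that no function in the extension dominates more than $\lambda$ of the Cohen functions.

### The forcing

Let $T=2^{<\lambda}$. Fix an injection $t\mapsto\#t$ of $T$ into the even ordinals below $\lambda$. For $x\in2^\lambda$, put $a_x=\{\#(x\restriction\alpha):\alpha<\lambda\}$. Let $N$ be the set of characteristic functions of nonstationary sets.

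The forcing $\mathbb Q$ consists of pairs $(s,B)\in T\times[N]^{<\lambda}$. An extension lengthens $s$ and enlarges $B$, but may put no new $1$ in $\bigcup_{x\in B}a_x$. Let $W$ be the set of positions of ones in the generic sequence.

* **(Q1)** For ground model $x$, the set $a_x\cap W$ is bounded if and only if $x$ is in the ground model's $N$. Indeed, any $x\in N$ can be added to $B$. If $x\notin N$, all sufficiently long initial segments of $x$ lie on no member of $B$, so arbitrarily large elements of $a_x$ can be put into $W$.
* **(Q2)** The restriction of $W$ to the odd ordinals is $\lambda$-Cohen generic, since those positions are unconstrained.
* **(Q3)** The ground model's $2^\lambda$ becomes meagre.

To see (Q3), for $y$ of limit length let $e(y)$ have the same length, with value $y(\alpha)$ at $\alpha+1$ and $0$ at nonsuccessors. Every $u\in T$ has $\lambda$ pairwise incompatible extensions of limit length. So by density, for each $u\in T$ and $\beta<\lambda$ there is $v\supseteq u$ with $\#e(v)\in W\setminus\beta$. Thus $\{y\in2^\lambda:a_{e(y)}\cap W\text{ is bounded}\}$ is meagre. It contains every ground model $y$ by (Q1).

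Define $\mathbb P_j$ for $j\le\theta$ by recursion. A condition $p\in\mathbb P_j$ consists of:

* a *Cohen part* $c^p$, a partial function from $\chi$ to $\lambda^{<\lambda}$ of size below $\lambda$;
* a *stem* $\langle s^p_k:k\in F^p\rangle$, where $F^p\in[j]^{<\lambda}$ and $s^p_k\in T$;
* for each $k\in F^p$, a set $B^p_k$ of fewer than $\lambda$ nice $\mathbb P_k$-names, each forced by the trivial condition to belong to the $N$ of the $\mathbb P_k$-extension.

We call the members of the sets $B^p_k$ the *side names* of $p$. A side name is always considered together with its coordinate $k$. The restriction $p\restriction k$ keeps the Cohen part and the coordinates below $k$.

Put $q\le p$ if $c^q$ extends $c^p$ coordinatewise, $F^q\supseteq F^p$, and for each $k\in F^p$ we have $s^q_k\supseteq s^p_k$, $B^q_k\supseteq B^p_k$, and
$$q\restriction k\Vdash t\not\subseteq\dot x\quad\text{whenever }\dot x\in B^p_k,\ \ \#t\notin\operatorname{dom}s^p_k,\ \ s^q_k(\#t)=1.\tag{4}$$

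Let $\mathbb P=\mathbb P_\theta$. This is the usual presentation of a ${<}\lambda$-support iteration with decided stems. Restrictions are projections. A decreasing sequence of length below $\lambda$ has its coordinatewise union as a lower bound. In particular no short sequences are added, and $\mathbb P_{k+1}$ is equivalent to $\mathbb P_k*\dot{\mathbb Q}$.

Two conditions are compatible if their Cohen parts are compatible and their stems agree on common coordinates. The $\Delta$-system lemma therefore gives the $\lambda^+$-c.c. Counting names gives $|\mathbb P|=\chi$ and $2^\lambda=\chi$ in the extension.

Write $V_j$ for the $\mathbb P_j$-extension, $W_k$ for the set added at coordinate $k$, and $c_\gamma\in\lambda^\lambda$ $(\gamma<\chi)$ for the Cohen functions. Since $\theta>\lambda$ is regular, any family of fewer than $\theta$ subsets of $\lambda$ in $V_\theta$ is contained in some $V_j$ with $j<\theta$.

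A set that is nonstationary in $V_\theta$ is nonstationary in all sufficiently late $V_k$. A set that is stationary in $V_\theta$ is stationary in every $V_k$ containing it. So by (Q1), in $V_\theta$,
$$x\in N\iff\bigvee_{j<\theta}\ \bigwedge_{j\le k<\theta}\ \bigvee_{\beta<\lambda}\ \bigwedge_{\#t\in W_k\setminus\beta}t\not\subseteq x.$$
Using the formulas $o_\xi$, the right side is a sentence of $L_{\theta^+\omega}$. Hence $\operatorname{sep}(\lambda)\le\theta$.

By (Q2), fewer than $\theta$ meagre sets do not cover $2^\lambda$, and the $\theta$ Cohen generics obtained from the $W_k$ form a nonmeagre set. By (Q3), every set of size below $\theta$ is meagre. With Lemma 3.1, this gives
$$\operatorname{non}(\mathcal M_\lambda)=\operatorname{cov}(\mathcal M_\lambda)=\operatorname{sep}(\lambda)=\theta.$$
It remains to compute $\mathfrak b_\lambda$ and $\mathfrak d_\lambda$.

### Symmetry

A permutation $\pi$ of $\chi$ acts recursively on conditions and names. It permutes the Cohen coordinates, leaves the stem unchanged, and replaces each side name $\dot x$ by $\pi\dot x$. Since $N$ is definable from $\lambda$, this gives automorphisms of all the $\mathbb P_j$ that commute with restriction.

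By induction on $j$ and the $\lambda^+$-c.c., every condition, and every nice name for a function from $\lambda$ to $\lambda$, has a *support* of size at most $\lambda$. This means a set $I\subseteq\chi$ such that every permutation fixing $I$ pointwise fixes the object.

**Proposition 4.1.** *If $\dot f$ is a name for an element of $\lambda^\lambda$ with support $I$, where $|I|\le\lambda$, and $\gamma\notin I$, then $\Vdash\dot c_\gamma\not\le^*\dot f$.*

The proposition implies that each function in $V_\theta$ dominates at most $\lambda$ of the $c_\gamma$. Thus $\mathfrak b_\lambda=\lambda^+$ and $\mathfrak d_\lambda=\chi$, which completes Theorem C. The rest of this section proves the proposition.

Let $G$ be the group of permutations fixing $I$ pointwise. Call two conditions *twins* if they have the same stem and their Cohen parts have the same restriction to $I$. In particular, $p$ and $\pi p$ are twins for $\pi\in G$. A *twin family* is an indexed family of fewer than $\lambda$ pairwise twins. To *refine* it is to extend each member so as to obtain another twin family. Fewer than $\lambda$ refinements can be performed in succession, taking coordinatewise unions at limits.

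**Lemma 4.2.** *For a twin family $\langle p_\sigma\rangle$, there are $\pi_\sigma\in G$ and a twin $q$ of its members such that $q\le\pi_\sigma p_\sigma$ for all $\sigma$. The family can also be refined so that each member lies in a prescribed dense open set $D_\sigma$.*

*Proof.* Choose the $\pi_\sigma$ so that the sets $\pi_\sigma[\operatorname{dom}c^{p_\sigma}\setminus I]$ are pairwise disjoint. Let $q$ be the coordinatewise union of the $\pi_\sigma p_\sigma$. Requirement (4) is vacuous because the stems are equal.

For the second assertion, use closure to choose $r\le q$ in $\bigcap_\sigma\pi_\sigma[D_\sigma]$, and take the family $\langle\pi_\sigma^{-1}r\rangle$. ∎

Let $\dot x$ be a $\mathbb P_k$-name for an element of $2^\lambda$, and let $p\in\mathbb P_k$. Call $\dot x$ *rigid at $p$* if no two twins below $p$ in $\mathbb P_k$ force different values for any $\dot x(\alpha)$. Call it *free at $p$* if it is rigid at no $q\le p$. For $p\in\mathbb P$, these terms refer to $p\restriction k$.

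Both properties pass to extensions, and both are preserved by applying an element of $G$ to the name and the condition. The conditions at which $\dot x$ is rigid or free form a dense open set.

**Lemma 4.3.**

1. *If $\dot x$ is rigid at $p\in\mathbb P_k$, $\pi,\pi'\in G$, and $r\le\pi p,\pi'p$ in $\mathbb P_k$, then $r\Vdash\pi\dot x=\pi'\dot x$.*
2. *Suppose $\langle p_\nu\rangle$ is a twin family, $\sigma\ne\tau$, and $\dot x$ is free at $p_\sigma$. There is a refinement $\langle p'_\nu\rangle$ in which $p'_\sigma$ and $p'_\tau$ force incompatible initial segments of $\dot x$.*

*Proof.* (1) Otherwise some $r'\le r$ forces different specific values for $(\pi\dot x)(\alpha)$ and $(\pi'\dot x)(\alpha)$. The twins $\pi^{-1}r'$ and $\pi'^{-1}r'$ lie below $p$ and contradict rigidity.

(2) Take $q\le\pi_\nu p_\nu$ as in Lemma 4.2. The name $\pi_\sigma\dot x$ is free at $q$. So there are $\alpha$ and twins $q^0,q^1\le q$ with $q^i\Vdash(\pi_\sigma\dot x)(\alpha)=i$: find them in $\mathbb P_k$ and append the remaining coordinates of $q$.

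By refining this pair, we may assume that $q^0$ decides $(\pi_\tau\dot x)(\alpha)$, say with value $1-i$. Put $p'_\sigma=\pi_\sigma^{-1}q^i$, and put $p'_\nu=\pi_\nu^{-1}q^0$ for $\nu\ne\sigma$. In this refinement, $p'_\sigma$ and $p'_\tau$ disagree about $\dot x(\alpha)$. Refine once more so that both decide $\dot x\restriction(\alpha+1)$. ∎

### Proof of Proposition 4.1

Suppose that $p$ forces $\dot c_\gamma(\alpha)\le\dot f(\alpha)$ for all $\alpha\ge\alpha_0$. We may assume $\gamma\in\operatorname{dom}c^p$.

Let $\rho$ be the least cardinal with $2^\rho\ge\lambda$. Since $\lambda$ is regular and not strongly inaccessible, $\omega\le\rho<\lambda$ and the tree $2^{<\rho}$ has fewer than $\lambda$ nodes.

*Step 1: a tree of conditions.* Construct $p_\sigma\le p$ for $\sigma\in2^{<\rho}$, decreasing along branches, so that each level is a twin family. Take unions at limit levels. For $\sigma\in2^{\xi+1}$ and every side name $\dot x$ of $p_{\sigma\restriction\xi}$, arrange that:

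* **(a)** $\dot x$ is rigid or free at $p_\sigma$.
* **(b)** If $\dot x$ is free at $p_\sigma$ and $\tau\in2^{\xi+1}\setminus\{\sigma\}$, then $p_\sigma$ and $p_\tau$ force incompatible initial segments of $\dot x$.

To do this, duplicate the preceding level, obtain (a) by Lemma 4.2, and then obtain (b) by fewer than $\lambda$ applications of Lemma 4.3(2).

Fix witnessing strings for every instance of (b), and let $Z$ be the set of all their initial segments, including the strings themselves. Then $|Z|<\lambda$. Choose $\delta<\lambda$ above $\alpha_0$, above all $\#t$ for $t\in Z$, and above the lengths of all $s_k^{p_\sigma}$ and all $c^{p_\sigma}(\gamma)$.

For $\eta\in2^\rho$, let $p_\eta$ be the union of the conditions along $\eta$. These conditions are pairwise twins. Write $\langle s_k:k\in F\rangle$ for their common stem. Each $s_k$ and each $c^{p_\eta}(\gamma)$ has length at most $\delta$. Altogether the $p_\eta$ have fewer than $\lambda$ side names, because each such name already occurs in some $p_\sigma$.

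*Step 2: deciding $\dot f(\delta)$.* For each $\sigma\in2^{<\rho}$, choose a branch $\eta_\sigma\supseteq\sigma$. Lemma 4.2 gives $\pi_\sigma\in G$ and a condition $q$ with the common stem such that $q\le\pi_\sigma p_{\eta_\sigma}$ for all $\sigma$.

Pad each string in the stem of $q$ with zeros to length $\delta$. Then extend to a condition $r$ forcing $\dot f(\delta)=\varepsilon$ for some $\varepsilon<\lambda$. For $k\in F$, put
$$E_k=\{t\in T:\#t\notin\operatorname{dom}s_k,\ s^r_k(\#t)=1\}.$$
Then $|E_k|<\lambda$, and the padding ensures $E_k\cap Z=\emptyset$.

*Step 3: choosing a branch.* Say that $(k,\dot x,t)$ *excludes* $\eta$ if $\dot x\in B^{p_\eta}_k$ is free at $p_\eta$, $t\in E_k$, and $p_\eta\restriction k$ does not force $t\not\subseteq\dot x$.

A triple excludes at most one branch. Indeed, suppose it excludes $\eta\ne\eta'$. By (a) and (b) at a sufficiently high level, $p_\eta$ and $p_{\eta'}$ force incompatible strings $u,u'\in Z$ to be initial segments of $\dot x$. The string $t$ is compatible with both, so it is an initial segment of both. Thus $t\in Z$, a contradiction.

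There are fewer than $\lambda$ relevant triples and at least $\lambda$ branches. Fix a branch $\eta$ that is not excluded.

*Step 4: amalgamation.* Choose $\pi\in G$ moving $\operatorname{dom}c^{p_\eta}\setminus I$ off $\operatorname{dom}c^r$. On $I$, the Cohen part of $r$ extends that of $p_\eta$. We can therefore define $r^*$ by combining the Cohen parts of $r$ and $\pi p_\eta$, keeping the stem of $r$, and taking the union of their side names at each coordinate. Clearly $r^*\le r$.

We show that $r^*\le\pi p_\eta$ by verifying (4) inductively for $k\in F$. The induction hypothesis gives $r^*\restriction k\le\pi p_\eta\restriction k$. Let $\dot x\in B_k^{p_\eta}$ and $t\in E_k$. We need
$$r^*\restriction k\Vdash t\not\subseteq\pi\dot x.\tag{5}$$
Choose $\sigma\subset\eta$ such that $\dot x\in B^{p_\sigma}_k$ and $\dot x$ is rigid or free at $p_\sigma$.

If $\dot x$ is free, then $p_\eta\restriction k\Vdash t\not\subseteq\dot x$, because $\eta$ is not excluded. Applying $\pi$ gives (5).

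Suppose $\dot x$ is rigid. It belongs to $B_k^{p_{\eta_\sigma}}$, and $r\le\pi_\sigma p_{\eta_\sigma}$. So (4) gives $r\restriction k\Vdash t\not\subseteq\pi_\sigma\dot x$. Also, $r^*\restriction k$ extends both $\pi_\sigma p_\sigma\restriction k$ and $\pi p_\sigma\restriction k$. By Lemma 4.3(1) it forces $\pi_\sigma\dot x=\pi\dot x$. This gives (5) again.

Thus $r^*$ extends both $r$ and $\pi p$. Since $\pi\dot f=\dot f$,
$$r^*\Vdash\dot c_{\pi(\gamma)}(\delta)\le\dot f(\delta)=\varepsilon.$$
But the Cohen part of $r^*$ at $\pi(\gamma)$ is $c^{p_\eta}(\gamma)$, which is undefined at $\delta$. Extending it to take the value $\varepsilon+1$ there gives a contradiction. This proves Proposition 4.1 and Theorem C. ∎

## 5. Proof of Theorem D, and sharpness of Theorem A

We use Solovay's coding lemma [MaSo]. Given an almost disjoint family $\mathcal A$ of infinite subsets of $\omega$ and $\mathcal B\subseteq\mathcal A$, a c.c.c. forcing adds $r\subseteq\omega$ such that, for $b\in\mathcal A$, the set $b\cap r$ is finite exactly when $b\in\mathcal B$. Under Martin's Axiom, such an $r$ already exists if $|\mathcal A|<2^{\aleph_0}$.

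In $\langle\lambda,<\rangle$, we quantify over reals by quantifying over $\omega$-sequences and recording which entries are nonzero.

*Proof of Theorem D.* Let $\mathcal C$ be the set of ground model clubs of $\lambda$ that are disjoint from $\mu$. It is a base of the club filter in every c.c.c. extension.

Add enough Cohen reals to choose distinct reals $y_C$ $(C\in\mathcal C)$ and an almost disjoint family $\langle b_{ij}:i,j<\mu\rangle$. For each $\alpha\in[\mu,\lambda)$, fix a strict well-ordering $R_\alpha$ of $\mu$ of type $\alpha$. By a finite support iteration of the coding lemma, add reals $r_\alpha$ such that
$$i\mathrel{R_\alpha}j\iff b_{ij}\cap r_\alpha\text{ is finite}.$$
Let $\psi(r,x)$ be the $L_{\lambda\lambda}$-formula
$$\exists\langle x_i:i<\mu\rangle\Bigl[\bigwedge_{i\ne j}x_i\ne x_j\ \wedge\ \forall u\bigl(u<x\leftrightarrow\bigvee_iu=x_i\bigr)\wedge\bigwedge_{i,j}\bigl(x_i<x_j\leftrightarrow b_{ij}\cap r\text{ is finite}\bigr)\Bigr].$$
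In this model and all further extensions, $\psi(r_\alpha,x)$ holds exactly when $x=\alpha$.

Let $X=\{r_\alpha\oplus y_C:\alpha\in C\in\mathcal C\}$, where $\oplus$ is the usual pairing of reals. For a real $z$, let $a_z\subseteq\omega$ be the set of codes of its finite initial segments. These sets are almost disjoint.

Perform a finite support iteration of length $\omega_1$. At stage $\xi$, add $w_\xi$ such that, for every real $z$ of the current model, $a_z\cap w_\xi$ is finite if and only if $z\in X$. Every real of the final model appears at an intermediate stage. So in the final model,
$$z\in X\iff\bigwedge_{\xi<\omega_1}(a_z\cap w_\xi\text{ is finite}).$$
Since $\omega_1<\lambda$, this is a formula of $L_{\lambda\lambda}$. The sentence
$$\forall y\,\bigl[\exists r\,(r\oplus y\in X)\to\exists r\,\exists x\,(r\oplus y\in X\wedge\psi(r,x)\wedge A(x))\bigr]$$
says that $A$ meets every member of $\mathcal C$. It therefore defines stationarity. ∎

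**Sharpness of Theorem A(2).** Assume Martin's Axiom and $\lambda<2^{\aleph_0}$, and fix an almost disjoint family $\langle b_\alpha:\alpha<\lambda\rangle$ on $\omega$. As in [SV], every subset of $\lambda$ is coded by a real $r$: it is defined by
$$\bigvee_{\alpha<\lambda}\bigl(o_\alpha(x)\wedge b_\alpha\cap r\text{ is finite}\bigr).$$
Hence "every coded club meets $A$" is a sentence of $L_{\lambda^+\omega_1}$ defining stationarity. So for uncountable $\kappa$, Theorem A(2) cannot be extended to $L_{\lambda^+\kappa}$ in ZFC.

Two questions are not settled here. Is $\mathfrak b_\lambda\le\operatorname{sep}(\lambda)$ for strongly inaccessible $\lambda$? Can $\operatorname{cov}(\mathcal M_\lambda)<\operatorname{sep}(\lambda)$ hold when $\lambda=\lambda^{<\lambda}$?
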